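\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^2}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calR}{\mathcal R}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfpsi}{\boldsymbol\psi}
\newcommand{\Etot}{\tilde{\mathscr E}}
\newcommand{\Etid}{\tilde{\mathscr E}_{\mathrm{tidal}}}
\newcommand{\Eorb}{\tilde{\mathscr E}_{\mathrm{orbital}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tidal Energy]{A Short Proof of the Tidal Energy Theorem for Two Fluid Bodies}
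\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao and Shahshahani proved that two self-gravitating incompressible fluid balls, approaching each other from far away, stay regular until their first closest approach, and that the energy then stored in their tides can exceed the total energy by any given factor. We give a short, self-contained proof of their theorem. In suitable unknowns the nonlinearity is an analytic map which loses one derivative and commutes with rotations. Counting degrees of spherical harmonics turns these facts into an estimate in analytic norms. A single differential inequality then gives both the existence of the solution and its leading term. No local well-posedness theory and no quasilinear energy estimates are used. The proof also gives the sharp constant in the size of the tidal energy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

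Two point masses $M$ located at $\pm\bfx_1$ move according to $\bfx_1''=-\frac{GM}{4}|\bfx_1|^{-3}\bfx_1$. Their energy $\frac12|\bfx_1'|^2-\frac{GM}{4|\bfx_1|}$ is constant, and if it is positive they separate forever after one encounter. Fluid bodies have another place to put energy, since each raises a tide on the other. The question is how much energy the tides take from the orbit.

Let $\calB_1(t)$ and $\calB_2(t)=-\calB_1(t)$ be homogeneous bodies of mass $M$ and volume $\frac{4\pi}3R^3$, whose velocity $\bfv$ and pressure $\bfp$ satisfy
\begin{equation}\label{eq: Euler}
\begin{cases}
\bfv_t+\bfv\cdot\nabla\bfv=-\nabla(\bfp+\bfpsi_1+\bfpsi_2),\quad \nabla\cdot\bfv=0,\quad\nabla\times\bfv=0&\text{in }\calB_j(t),\\
\bfp=0,\quad\text{and the boundary moves with the fluid}&\text{on }\partial\calB_j(t).
\end{cases}
\end{equation}
Here $\bfpsi_j(t,\bfx)=-\frac{GM}{|\calB_j|}\int_{\calB_j(t)}|\bfx-\bfy|^{-1}d\bfy$. Write $\av{\cdot}$ for the average over $\calB_1$, let $\bfx_1=\av{\bfx}$ be the center of mass, and let $r=|\bfx_1|$. The conserved energy is $\Etot=\Eorb+\Etid$, where
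\begin{equation}\label{eq: energies}
\Eorb:=\frac12|\bfx_1'|^2+\frac12\av{\bfpsi_2},\qquad
\Etid:=\frac12\av{|\bfv|^2}-\frac12|\bfx_1'|^2+\frac12\av{\bfpsi_1}+\frac{3GM}{5R}.
\end{equation}
The last constant makes $\Etid$ vanish for a ball in uniform translation.

At time $T_0$ we take $\calB_1$ to be the ball of radius $R$ about $(-b,R_0,0)$, with uniform velocity $(0,-v_0,0)$, $v_0>0$. The second body has the opposite velocity. As in \cite{MS}, set
\[
R_1:=\sqrt{b^2+R_0^2},\qquad p:=\frac{GM}{bv_0^2},\qquad r_+:=\frac{2b}p,\qquad \eta:=\frac Rr,\qquad\eta_+:=\frac R{r_+}.
\]
For large $p$, the length $r_+$ is approximately the least value of $r$ for point masses. For $\omega$ in the sphere $S_R$, let $\xi(t,\omega)$ be the position of the particle which starts at $\bfx_1(T_0)+\omega$. The \emph{height function} is
\[
h(t,\omega):=|\xi(t,\omega)-\bfx_1(t)|-R,
\]
and we use the norm $\|h\|_{H^1(S_R)}^2=\|h\|_{L^2(S_R)}^2+R^2\|\nabla h\|_{L^2(S_R)}^2$. We prove the main theorem of Miao and Shahshahani \cite[Theorem 1.1]{MS} in the following form.

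\begin{theorem}\label{thm: main}
Suppose that $r_+\geq CR$, $p\geq C$ and $R_0\geq b$, where $C$ is a sufficiently large absolute constant. Then \eqref{eq: Euler} has a classical solution on an interval $[T_0,t_0]$ with the following properties.
\begin{enumerate}
\item We have $r'<0$ on $[T_0,t_0)$ and $r'(t_0)=0<r''(t_0)$, and $r_0:=r(t_0)$ lies in $(\frac34r_+,\frac32r_+)$. Thus $r$ decreases as long as $r\geq\frac32r_+$, and the solution exists up to the first local minimum $r_0$ of $r$.
\item If $r_0\leq r\leq2r_0$, then $c_1\frac{GM}R\eta^6\leq\Etid\leq c_2\frac{GM}R\eta^6$. More precisely, throughout $[T_0,t_0]$,
\begin{equation}\label{eq: sharp}
\Etid=\frac3{256}\frac{GM}R\,\eta^6\Big(1+O\big(\eta^{1/2}+(r/R_1)^3\big)\Big).
\end{equation}
\item Throughout $[T_0,t_0]$,
\begin{equation}\label{eq: height}
\Etid\approx\frac{GM}{R^5}\|h\|_{H^1(S_R)}^2+\frac1{R^2}\|\partial_th\|_{L^2(S_R)}^2.
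\end{equation}
\item If $r_0\leq r\leq2r_0$, then $\Etid\geq m\Etot$ with $m=c_3\,\eta_+^5p^2$. In particular $m>2$ as soon as $\eta_+^5p^2>2/c_3$.
\end{enumerate}
The constants $c_1,c_2,c_3>0$ and all implicit constants are absolute. In particular they do not depend on $T_0$ or $R_1$.
\end{theorem}

\begin{remark}
The conditions on $p$ and $R_0$ are contained in the standing assumptions $b\gg r_+$ and $R_0\gg b$ of \cite{MS}. Formula \eqref{eq: sharp} is not in \cite{MS}. Like the theorem there, Theorem~\ref{thm: main} makes no assertion about uniqueness or about the motion after $t_0$.
\end{remark}

\subsection{Discussion of the Proof}

The only earlier proof we know is that of \cite{MS}, which builds on a linear analysis of Christodoulou. It starts from a local existence theorem and derives a quasilinear equation by Clifford analysis, following Wu \cite{Wu99}. It then commutes this equation with modified rotation fields, proves that the resulting energies are coercive, and bounds the errors with singular integral estimates. Energy methods for a single body in the plane are developed in \cite{BMSW,Wu26}. We use none of these tools.

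\subsubsection{A-priori estimates}
Take $R=GM=1$. The tide has size $\eta^3$. The encounter may be arbitrarily long, but even $\int\eta^2dt$ is small. Since the data are analytic, we can let the radius of analyticity shrink at the rate $\eta^2$. This absorbs any quadratic nonlinearity which loses at most one derivative. Shrinking radii go back to the abstract Cauchy--Kovalevskaya theorem \cite{Ni}, which was applied to water waves in \cite{KN}. The work closest to our method is that of Alazard, Burq and Zuily \cite{ABZ}. They show, for periodic water waves, that the radius need only shrink at a rate proportional to the amplitude. They use the boundary velocity among their unknowns and construct the solution by compactness.

Three observations make this approach short in our problem.
\begin{itemize}
\item If the trace of the velocity potential $\Phi$ is taken as an unknown, the nonlinearity loses $\frac32$ derivatives in the norm preserved by the linear flow. With the trace of the harmonic function $\Phi+y\cdot\nabla\Phi$ it loses only one.
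\item A multilinear map which commutes with rotations can at most add the degrees of spherical harmonics. So analyticity of the nonlinearity in one Sobolev space already implies the estimate in analytic norms, and no elliptic theory in analytic spaces is needed. Trading symmetry for regularity in this way is in the spirit of the parameter trick \cite{An,ES}.
\item We attach the moving frame to the center of mass by a fictitious spring. This removes the zero frequency due to translations, so that no constraint has to be imposed on approximate solutions.
\end{itemize}

\subsubsection{The tidal energy}
The linearized equations are Kelvin's oscillators \cite[Art.~262]{Lamb}. The force varies slowly compared with their periods, so the surface follows the classical equilibrium tide. This separation of time scales is also the source of the lower bound in \cite{MS}, where it is used after the a-priori estimates have been closed. We subtract the equilibrium tide from the start. The a-priori estimate then identifies the leading term of the solution, and \eqref{eq: sharp} follows from a Taylor expansion.

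\subsection{Organization of the Paper}
Section~\ref{sec: equations} reduces \eqref{eq: Euler} to a system on the sphere, and Section~\ref{sec: apriori} solves this system. Theorem~\ref{thm: main} is proved in Section~\ref{sec: tidal}. Appendix~\ref{app} contains the proof of the one lemma from potential theory that we need.

\section{The Equations on the Sphere}\label{sec: equations}

We choose units in which $R=GM=1$, and take $T_0=0$. We write $H^s=H^s(\Sph)$. This is an algebra for $s>1$, and $H^{5/2}\subset C^1$. Let $f_\ell$ be the component of $f$ in the space $\calY_\ell$ of spherical harmonics of degree $\ell$, and put $\Lambda f=\sum\ell f_\ell$ and $\Pi f=f-f_0$.

A map between Banach spaces is called \emph{analytic} if, near the base point, it is the sum of a power series whose $n$-linear term has norm at most $C^{n+1}$. Compositions and bounded bilinear products of analytic maps are analytic. By the Neumann series, so is the inverse of an analytic family of operators which is invertible at the base point.

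\subsection{The Unknowns}
For a function $\rho$ close to $1$ in $H^{5/2}$, let
\[
\Omega=\Omega_\rho:=\{s\omega:\ \omega\in\Sph,\ 0\leq s<\rho(\omega)\},\qquad\Sigma:=\partial\Omega,\qquad
\psi_\Omega(y):=-\frac3{4\pi}\int_\Omega\frac{dz}{|y-z|}.
\]
We identify functions on $\Sigma$ with functions on $\Sph$ through $\omega\mapsto\rho(\omega)\omega$. If $\tilde f$ is the harmonic extension of $f$ to $\Omega$, we set
\[
Vf=V_\rho f:=\nabla\tilde f|_\Sigma,\qquad Df=D_\rho f:=(y\cdot\nabla\tilde f)|_\Sigma=\rho\,\omega\cdot Vf.
\]
Note that $D$ annihilates constants, and that $D=\Lambda$ when $\rho=1$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem: analytic}
The operator $V_\rho:H^{5/2}\to H^{3/2}$ and the function $\psi_\Omega|_\Sigma\in H^{5/2}$ depend analytically on $\rho\in H^{5/2}$ near $\rho=1$. Moreover
\begin{equation}\label{eq: self}
\psi_\Omega|_\Sigma=-1+\frac{2(\Lambda-1)}{2\Lambda+1}(\rho-1)+O\big(\|\rho-1\|_{H^{5/2}}^2\big).
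\end{equation}
\end{lemma}

In particular $1+D$ and $2+D$ are isomorphisms from $H^{5/2}$ onto $H^{3/2}$, and their inverses are analytic in $\rho$.

Our unknowns are a point $x\in\bbR^3$ and a pair $U=(q,w)$ of small functions on $\Sph$ with mean zero. The first body is
\[
\calB_1=x+\Omega_\rho,\qquad\rho:=(1+3q)^{1/3}.
\]
Its volume is $\frac{4\pi}3$ because $q$ has mean zero, so from now on $\av{\cdot}=\frac3{4\pi}\int_\Omega$. For smooth $U$, let $W$ be the harmonic extension of $w$ to $\Omega$. We define the velocity by
\[
\bfv(x+y):=x'+\nabla\Phi(y),\qquad\Phi(y):=\int_0^1W(sy)\,ds.
\]
Then $\Phi$ is harmonic, $(1+y\cdot\nabla)\Phi=W$, and hence $(2+y\cdot\nabla)\nabla\Phi=\nabla W$. Restricting to $\Sigma$ gives
\begin{equation}\label{eq: u}
\Phi|_\Sigma=(1+D)^{-1}w,\qquad u:=\nabla\Phi|_\Sigma=(2+D)^{-1}Vw.
\end{equation}
The second formula shows that $u$ is as regular as $w$. This is the reason for choosing $w$.

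Next we expand the potential of the second body. Put $r=|x|$, $\eta=1/r$ and $\eps=x/r^2$, so that $|\eps|=\eta$. Then
\begin{equation}\label{eq: kernel}
-\frac1{|2x+z|}=-\frac\eta2+\frac{x\cdot z}{4r^3}+\eta\,k(\eps,z),\qquad
k(\eps,z):=\frac12-\frac{\eps\cdot z}4-\frac12\Big(1+\eps\cdot z+\frac{|\eps|^2|z|^2}4\Big)^{-1/2}.
\end{equation}
For bounded $z$, the function $k$ is a power series in $\eps$ without constant or linear term, and it is harmonic in $z$. Define
\[
\tau(y):=\av{k(\eps,y+\cdot)},\qquad a:=\av{\nabla\tau},\qquad\bar y:=\av y,\qquad
\psi(y):=\psi_\Omega(y)+\bar y\cdot y+\eta\,(\tau(y)-a\cdot y).
\]
The system we shall solve is
\begin{align}
q_t&=Q:=\rho\,u\cdot(\rho\omega-\nabla_{\Sph}\rho),\label{eq: q}\\
w_t&=\Pi\Big(\rho^{-2}Q\;\omega\cdot Vw-(1+D)\big(\tfrac12|u|^2+\psi|_\Sigma\big)\Big),\label{eq: w}\\
x''&=-\frac x{4r^3}-\eta a+\bar y,\label{eq: x}
\end{align}
with the data
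\begin{equation}\label{eq: data}
U(0)=0,\qquad x(0)=(-b,R_0,0),\qquad x'(0)=(0,-v_0,0).
\end{equation}
Since $\rho(\rho\omega-\nabla_\Sph\rho)\,d\omega$ is the vector area element of $\Sigma$, the form $Q\,d\omega$ is the flux of $\nabla\Phi$. In particular $Q$ has mean zero. The term $\bar y$ in \eqref{eq: x} is the spring mentioned in the introduction.

\begin{proposition}\label{prop: Euler}
A solution of \eqref{eq: q}--\eqref{eq: data} with $x\in C^2$, $U\in C^1([0,T];C^\infty)$, and $\eta$ and $U$ small gives a classical solution of \eqref{eq: Euler} with the prescribed data. Moreover $\bar y\equiv0$, so that $x=\bfx_1$.
\end{proposition}

\begin{proof}
By elliptic regularity $W$ and $\Phi$ are $C^1$ in $t$ and smooth in $y$ up to the boundary. Since $q_t=\rho^2\rho_t$, equation \eqref{eq: q} says that $\Sigma$ moves with the velocity $\nabla\Phi$. The function $\Phi_t$ is harmonic, so differentiating $w=W(t,\rho\omega)$ gives
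\[
w_t=(1+D)(\Phi_t|_\Sigma)+\rho_t\,\omega\cdot Vw.
\]
By \eqref{eq: w}, the operator $1+D$ therefore maps $(\Phi_t+\frac12|\nabla\Phi|^2+\psi)|_\Sigma$ to a constant $c(t)$. This operator is injective and fixes constants. Hence
\[
\bfp:=c(t)-\Phi_t-\tfrac12|\nabla\Phi|^2-\psi
\]
vanishes on $\Sigma$. With $\calB_2=-\calB_1$ we have $\bfpsi_2(x+y)=-\av{|2x+y+\cdot|^{-1}}$. So by \eqref{eq: kernel} and \eqref{eq: x}, $\psi(y)$ differs from $(\bfpsi_1+\bfpsi_2)(x+y)+x''\cdot y$ by a function of $t$. The gradient of the formula for $\bfp$ is thus Euler's equation in $\calB_1$. In $\calB_2$ we extend $\bfv$ as an odd function and $\bfp$ as an even function.

Finally, $\bar y'=\av{\nabla\Phi}$ and $\bar y''=-\av{\nabla\bfp+\nabla\psi}$. Here $\av{\nabla\bfp}=0$ by the boundary condition, $\av{\nabla\psi_\Omega}=0$ by the antisymmetry of its kernel, and $\av{\nabla\tau}=a$. Hence $\bar y''=-\bar y$. As $\bar y(0)=\bar y'(0)=0$, we get $\bar y\equiv0$.
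\end{proof}

\subsection{The Structure of the Equations}
Let $\gamma_1=1$ and $\gamma_\ell=\frac{2(\ell-1)}{2\ell+1}$ for $\ell\geq2$. Define
\[
(LU)_\ell:=\Big(\frac\ell{\ell+1}w_\ell,\ -(\ell+1)\gamma_\ell q_\ell\Big),\qquad
\|U\|^2:=\sum_{\ell\geq1}\ell^6\Big(\gamma_\ell\|q_\ell\|_{L^2}^2+\frac\ell{(\ell+1)^2}\|w_\ell\|_{L^2}^2\Big).
\]
Let $X$ and $X^-$ be the spaces of mean-zero pairs in $H^3\times H^{5/2}$ and in $H^2\times H^{3/2}$. We equip them with the norms $\|U\|$ and $\|\Lambda^{-1}U\|$, which are equivalent to the usual ones. On $\calY_\ell\times\calY_\ell$ the operator $L$ is skew-adjoint for $\|\cdot\|$, and
\[
L^2=-\lambda_\ell^2,\qquad\lambda_\ell^2:=\ell\gamma_\ell\geq\tfrac45.
\]
So $e^{tL}$ is an isometry, and $L^{-1}$ is bounded uniformly in $\ell$. Rotations act on $\eps$ as a vector and on $U$ by composition. A map which commutes with these actions is called \emph{equivariant}.

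\begin{proposition}\label{prop: structure}
Equations \eqref{eq: q} and \eqref{eq: w} have the form
\[
U'=LU+N(U)+\eta F(\eps,U),
\]
where $N:X\to X^-$ and $F:\bbR^3\times X\to X^-$ are analytic near the origin and equivariant. Every term in the series of $N$ is at least quadratic in $U$, and every term in that of $F$ is at least quadratic in $\eps$. The vectors $a$ and $\bar y$ are also analytic in $(\eps,U)$, with $|a|\lesssim\eta^2$ and $|\bar y|\lesssim\|U\|$.
\end{proposition}

\begin{proof}
Write the averages which define $\tau$, $a$ and $\bar y$ as
\[
\av g=\frac3{4\pi}\int_\Sph\int_0^1g\big(s\rho(\omega')\omega'\big)\rho(\omega')^3s^2\,ds\,d\omega'.
\]
Expanding $k$ by the binomial series, uniformly in $(s,\omega')$, we see that $\tau|_\Sigma\in H^{5/2}$ and $a$ are analytic in $(\eps,q)$ and at least quadratic in $\eps$. Similarly $\bar y=\frac3{16\pi}\int\rho^4\omega\,d\omega$ is analytic, and
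\begin{equation}\label{eq: ybar}
(\bar y\cdot y)|_\Sigma=q_1+O(\|U\|^2).
\end{equation}
By Lemma~\ref{lem: analytic} and \eqref{eq: u}, the quantities
\[
u,\ \psi_\Omega|_\Sigma\in H^{5/2},\qquad\nabla_\Sph\rho\in H^2,\qquad Vw\in H^{3/2}
\]
are analytic in $U\in X$. These three spaces are algebras. Hence $F:=\big(0,-\Pi(1+D)(\tau-a\cdot y)|_\Sigma\big)$ and the remaining terms of \eqref{eq: q}--\eqref{eq: w} are analytic with values in $X^-$. All the definitions commute with rotations.

It remains to find the linear part of those remaining terms. When $\rho=1$ we have $\omega\cdot u=\Lambda(\Phi|_\Sigma)$. Therefore, in $H^2$,
\begin{equation}\label{eq: linear Q}
Q=\frac\Lambda{1+\Lambda}w+O(\|U\|^2),\qquad\omega\cdot u=\frac\Lambda{1+\Lambda}w+O(\|U\|^2).
\end{equation}
By \eqref{eq: self} and \eqref{eq: ybar}, $(\psi_\Omega+\bar y\cdot y)|_\Sigma=-1+\sum\gamma_\ell q_\ell+O(\|U\|^2)$. Since $\Pi(1+D)$ annihilates constants, the linear part is $LU$.
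\end{proof}

When $U=0$, the mean value property gives $\tau=k(\eps,\cdot)$ and $a=\nabla_zk(\eps,0)=0$. By the generating function of the Legendre polynomials $P_\ell$,
\[
\eta\,k(\eps,\omega)=-\sum_{\ell\geq2}(\eta/2)^{\ell+1}P_\ell(-\omega\cdot x/r).
\]
It follows that $\eta F(\eps,0)=-LU^*$, where $U^*=U^*(x)$ is the \emph{equilibrium tide}
\begin{equation}\label{eq: tide}
U^*:=\Big(\sum_{\ell\geq2}\gamma_\ell^{-1}(\eta/2)^{\ell+1}P_\ell(-\omega\cdot x/r),\ 0\Big),\qquad
U_2^*=\Big(\frac5{16}\eta^3P_2(\omega\cdot x/r),\ 0\Big).
\end{equation}
Note that $\|U_\ell^*\|$ is a positive multiple of $\eta^{\ell+1}$ for each $\ell\geq2$. The equation for $U$ now reads
\begin{equation}\label{eq: U}
U'=L(U-U^*)+\calR,\qquad\calR:=N(U)+\eta\big(F(\eps,U)-F(\eps,0)\big).
\end{equation}

\section{A-Priori Estimates}\label{sec: apriori}

\subsection{Estimates on the Nonlinearity}
For $1\leq\sigma\leq2$ define
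\[
|U|_\sigma:=\sum_{\ell\geq1}e^{\sigma\ell}\|U_\ell\|.
\]
Clearly $\|U\|\leq|U|_\sigma\leq|\Lambda U|_\sigma$.

\begin{lemma}\label{lem: nonlinear}
If $1\leq\sigma\leq2$ and $\eta+|U|_\sigma$ is smaller than an absolute constant, then
\[
|\calR|_\sigma\lesssim\big(|U|_\sigma+\eta^3\big)\,|\Lambda U|_\sigma.
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a term in the series of $N$ or $F$ which is $j$-linear in $\eps$ and $n$-linear in $U$, with $n\geq1$. As a multilinear map into $X^-$ it has norm at most $C^{j+n}$. It is equivariant, being a multiple of a derivative at the origin of an equivariant map.

The vector $\eps$ transforms as an element of $\calY_1$. By the Clebsch--Gordan rule, the representation $\calY_1^{\otimes j}\otimes\calY_{\ell_1}\otimes\dots\otimes\calY_{\ell_n}$ of $SO(3)$ contains no copy of $\calY_\ell$ with
\[
\ell>d:=j+\ell_1+\dots+\ell_n.
\]
By Schur's lemma, $\mathcal M(\eps,\dots,\eps,U_{\ell_1},\dots,U_{\ell_n})$ has no component of degree greater than $d$. Since $\sum_{\ell\leq d}\ell e^{\sigma\ell}\leq2de^{\sigma d}$, we obtain
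\[
|\mathcal M(\eps,\dots,\eps,U_{\ell_1},\dots,U_{\ell_n})|_\sigma\leq2d\,e^{\sigma d}\,C^{j+n}\eta^j\prod_{i=1}^n\|U_{\ell_i}\|.
\]
Summing over $\ell_1,\dots,\ell_n$ gives
\[
|\mathcal M(\eps,\dots,\eps,U,\dots,U)|_\sigma\leq2(j+n)\,C^{j+n}(e^2\eta)^j\,|U|_\sigma^{n-1}|\Lambda U|_\sigma.
\]
Now sum over $j=0$, $n\geq2$ for $N(U)$, and over $j\geq2$, $n\geq1$ for $F(\eps,U)-F(\eps,0)$.
\end{proof}

We also record bounds for the equilibrium tide. By \eqref{eq: tide}, $\|\partial_x^jU_\ell^*\|\lesssim\ell^C\eta^{\ell+1+j}$ for $j\leq2$. So along any path $x(t)$ on which $\eta$ is small,
\begin{equation}\label{eq: tide bounds}
|\Lambda U^*|_2\lesssim\eta^3,\qquad|\Lambda\partial_tU^*|_2\lesssim\eta^4|x'|,\qquad|\partial_t^2U^*|_2\lesssim\eta^5|x'|^2+\eta^4|x''|.
\end{equation}

\subsection{Estimates on the Center of Mass}
Put $\eta_1=1/R_1$ and $J=|x\times x'|$. The data \eqref{eq: data} satisfy
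\begin{equation}\label{eq: initial}
J(0)^2=b^2v_0^2=\frac{r_+}2,\qquad v_0^2=\frac{2\eta_+}{p^2},\qquad R_1\geq b=\frac{pr_+}2,\qquad\frac{v_0}{\sqrt2}\leq-r'(0)\leq v_0.
\end{equation}

\begin{lemma}\label{lem: orbit}
Let $K\geq1$ and $p\geq100$, and let $r_+$ be large depending on $K$. Suppose that $x\in C^2([0,T];\bbR^3\setminus\{0\})$ has the data \eqref{eq: data}, and that on $[0,T]$
\[
r'\leq0,\qquad\Big|x''+\frac x{4r^3}\Big|\leq K\eta^3.
\]
Then the following hold, with constants independent of $K$.
\begin{enumerate}
\item $r>\frac34r_+$, $|x'|\lesssim\eta_+^{1/2}$ and $|x''|\leq\eta^2$.
\item $r'<0$ where $r\geq\frac32r_+$, and $r''>0$ where $r\leq\frac32r_+$. Also $r''\leq-\frac18\eta^2$ where $r\geq5r_+$.
\item $T\lesssim R_1^{3/2}$, and $\int_0^t\eta^j\,ds\lesssim\eta(t)^{j-3/2}$ for $j\geq2$ and $t\leq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $E=x''+\frac x{4r^3}$ we have
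\begin{equation}\label{eq: radial}
r''=-\frac1{4r^2}+\frac{\kappa r_+}{2r^3},\qquad\kappa:=\frac2{r_+}\big(J^2+r^2x\cdot E\big),
\end{equation}
and $|\kappa(0)-1|\leq2K\eta_+$. We work on an initial interval on which $|\kappa-1|\leq\frac1{10}$, and improve this bound at the end.

Multiply \eqref{eq: radial} by $2r'$ and integrate. Since $r'$ does not change sign, there is $\bar\kappa(t)\in[\frac9{10},\frac{11}{10}]$ such that
\[
(r')^2=r'(0)^2+\tfrac12(\eta-\eta_1)\big(1-\bar\kappa r_+(\eta+\eta_1)\big).
\]
By \eqref{eq: initial}, $r_+\eta_1\leq\frac1{50}$ and $r'(0)^2\leq\eta_+/5000$. The right side would thus be negative at $r=\frac34r_+$, so $r>\frac34r_+$. It also follows that $(r')^2\lesssim\eta_+$. Since $J^2\lesssim r_+$ and $|x'|^2=(r')^2+J^2\eta^2$, this proves (1). The same identity and \eqref{eq: radial} give
\begin{equation}\label{eq: two regions}
(r')^2\geq r'(0)^2+\frac{\eta-\eta_1}{10}\quad\text{if }r\geq\tfrac32r_+,\qquad\qquad r''\geq\frac{\eta^2}{20}\quad\text{if }r\leq\tfrac32r_+.
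\end{equation}
Together with \eqref{eq: radial}, this proves (2).

By (1) and the second inequality in \eqref{eq: two regions}, the time spent in $\{r\leq\frac32r_+\}$ is $O(r_+^{3/2})$. Let $\frac34r_+\leq\mu\leq R_1$ and $\mu'=\min(2\mu,R_1)$. By the first inequality, the time spent in $\{\mu\leq r\leq2\mu\}$ is then at most
\[
Cr_+^{3/2}+\sqrt{10}\int_\mu^{\mu'}\Big(\frac1r-\frac1{\mu'}\Big)^{-1/2}dr\lesssim\mu^{3/2}.
\]
Summing over $\mu=2^ir(t)$, $i\geq0$, proves (3).

Finally $|(x\times x')'|=|x\times E|\leq K\eta^2$, so (3) gives $|J-J(0)|\lesssim K\eta_+^{1/2}$. Hence $|\kappa-1|\leq CK^2\eta_+\leq\frac1{20}$ for large $r_+$. By continuity the argument applies on all of $[0,T]$.
\end{proof}

\subsection{Closing the Estimates}

\begin{proposition}\label{prop: existence}
If $p\geq100$ and $r_+$ is sufficiently large, then \eqref{eq: q}--\eqref{eq: data} has a solution with $x\in C^2([0,t_0])$ and $U\in C^1([0,t_0];C^\infty)$, where $r'(t_0)=0$. The hypotheses of Lemma~\ref{lem: orbit} hold on $[0,t_0]$ with an absolute constant $K$, and
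\begin{equation}\label{eq: main bounds}
\|U\|\lesssim\eta^3,\qquad\|\calR\|\lesssim\eta^6,\qquad\|U-U_2^*\|\lesssim\eta_1^3+\eta^{7/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The bootstrap assumptions.} Let $\Pi_n$ be the projection onto the degrees $1\leq\ell\leq n$. Replace \eqref{eq: U} by
\[
U'=\Pi_n\big(L(U-U^*)+\calR\big),\qquad U\in\Pi_nX,
\]
and keep \eqref{eq: x} and \eqref{eq: data}. This is an ordinary differential equation, defined where $\eta+\|U\|$ is less than an absolute constant. Put
\[
\sigma(t):=2-\int_0^t\eta^2\,ds.
\]
Let $K\geq1$ be a constant to be chosen, and consider an interval $[0,T]$ on which the solution exists and
\begin{equation}\label{eq: bootstrap}
r'\leq0,\qquad\sigma\geq1,\qquad|U|_\sigma\leq K\eta^3.
\end{equation}
Below, $C$ is independent of $K$ and $n$, and $r_+$ is large depending on $K$. By Proposition~\ref{prop: structure}, $|\bar y-\eta a|\leq CK\eta^3$. So Lemma~\ref{lem: orbit} applies, with $CK$ in place of $K$. It gives
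\[
\eta\leq\tfrac43\eta_+,\qquad|x'|\leq1,\qquad|x''|\leq\eta^2,\qquad\sigma\geq2-C\eta_+^{1/2}\geq\tfrac32.
\]

\emph{Step 2. The differential inequality.} Let $Z:=U-\Pi_n(U^*+L^{-1}\partial_tU^*)$. Then
\[
Z'=LZ+\Pi_n\big(\calR-L^{-1}\partial_t^2U^*\big).
\]
By \eqref{eq: tide bounds}, $|\Lambda(U-Z)|_\sigma\leq C\eta^3$ and $|L^{-1}\partial_t^2U^*|_\sigma\leq C\eta^5$. The operator $L$ is skew-adjoint in each degree, so it does not contribute to the derivative of $\|Z_\ell\|$. Lemma~\ref{lem: nonlinear} therefore gives, for almost every $t$,
\[
\frac d{dt}|Z|_\sigma\leq-\eta^2|\Lambda Z|_\sigma+CK\eta^3\big(|\Lambda Z|_\sigma+\eta^3\big)+C\eta^5\leq C\eta^5,
\]
because $K\eta$ is small. We integrate, using $U(0)=0$ and Lemma~\ref{lem: orbit}(3), and find
\begin{equation}\label{eq: Z}
|Z|_\sigma\leq C\big(\eta_1^3+\eta^{7/2}\big).
\end{equation}
Since $\eta_1\leq\eta$, this implies $|U|_\sigma\leq C_0\eta^3$ with $C_0\geq1$ independent of $K$. Choose $K=2C_0$.

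The last two conditions in \eqref{eq: bootstrap} have now been strictly improved, and the solution stays in a compact subset of the domain of the equation. So it continues, and satisfies \eqref{eq: bootstrap}, until $r'$ vanishes. By Lemma~\ref{lem: orbit}(3) this happens at a time $t_n\lesssim R_1^{3/2}$.

\emph{Step 3. Passing to the limit.} Call this solution $(x^{(n)},U^{(n)})$. The norms $|U^{(n)}|_{3/2}$ are uniformly bounded. By the equation and Lemma~\ref{lem: nonlinear}, so are the norms $|\partial_tU^{(n)}|_1$. Bounded sets for $|\cdot|_{3/2}$ are precompact for $|\cdot|_1$. Extend $x^{(n)}$, $\partial_tx^{(n)}$ and $U^{(n)}$ as constants beyond $t_n$. By the Arzel\`a--Ascoli theorem, along a subsequence $t_n\to t_0$ and these three functions converge uniformly, the last one in $|\cdot|_1$.

The right sides of the equations are continuous in $(x,U)\in\bbR^3\times X$, with values in $\bbR^3\times X^-$. So the limit satisfies \eqref{eq: x} and \eqref{eq: U} in integral form. Its derivative $U'$ is continuous in $X^-$ and bounded in $|\cdot|_1$, hence continuous in every Sobolev space. The relations $r'\leq0$, $r'(t_0)=0$, $|U|_{3/2}\leq K\eta^3$ and \eqref{eq: Z} hold in the limit. Lemma~\ref{lem: nonlinear} with $\sigma=1$ gives $\|\calR\|\lesssim\eta^6$. The last bound in \eqref{eq: main bounds} follows from \eqref{eq: Z}, since $\|U^*-U_2^*\|+\|\partial_tU^*\|\lesssim\eta^4$.
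\end{proof}

\section{Tidal Energy}\label{sec: tidal}

From now on $(x,U)$ is the solution of Proposition~\ref{prop: existence}, and $p$ and $r_+$ are sufficiently large.

\subsection{The Low Harmonics}
The two sides of \eqref{eq: height} involve different numbers of derivatives. They are comparable because the solution is concentrated in low degrees. Near closest approach this is immediate from \eqref{eq: main bounds}. The second case of the next proof serves only to extend \eqref{eq: height} back to the initial time.

\begin{lemma}\label{lem: low}
On $[0,t_0]$ we have $\|U\|\leq3\|U_2+U_3\|$.
\end{lemma}

\begin{proof}
Fix $t>0$. It suffices to find a pair $Y$, with components only in degrees $2$ and $3$, such that $\|U(t)-Y\|\leq\frac12\|Y\|$. By \eqref{eq: main bounds}, there is an absolute constant $A$ such that $Y=U_2^*(t)$ works whenever $r(t)\leq R_1/A$.

Suppose now that $r(t)>R_1/A$, and take $p\geq10A$. On $[0,t]$ we then have $\eta\approx\eta_1$ and $r\geq5r_+$. Put $\nu:=v_0+\eta_1^2t$. By \eqref{eq: initial} and Lemma~\ref{lem: orbit}(1),(2),
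\begin{equation}\label{eq: early}
\sup_{[0,t]}|x'|\lesssim\nu\lesssim|r'(t)|\lesssim\eta_+^{1/2},\qquad\nu t\lesssim R_1-r(t)\leq R_1.
\end{equation}
Duhamel's formula for \eqref{eq: U} reads
\[
U(t)=S+\int_0^te^{(t-s)L}\big(\calR-\partial_sU^*\big)\,ds,\qquad S:=U^*(t)-e^{tL}U^*(0).
\]
We take $Y=S_2+S_3$. By \eqref{eq: tide bounds} and \eqref{eq: main bounds}, the integral is $O\big(t(\eta^6+\eta^4\nu)\big)$. If we first integrate the term $\partial_sU^*$ by parts, we see that it is also
\[
O\big(\eta^4\nu+t(\eta^5\nu^2+\eta^6)\big)=O(\eta^4\nu),
\]
since $\eta\nu t\lesssim1$ and $\eta^2t\lesssim\nu$. By \eqref{eq: tide}, the part of $S$ in degrees $\ell\geq4$ and its time derivative are $O(\eta^5)$, and this part vanishes at time $0$. Altogether
\begin{equation}\label{eq: early upper}
\|U(t)-Y\|\lesssim\eta^4(\nu+\eta)\min(t,1).
\end{equation}

We bound $Y$ from below in two ways. First, by \eqref{eq: early},
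\[
\|S_2\|\geq\|U_2^*(t)\|-\|U_2^*(0)\|\gtrsim\eta^3-\eta_1^3\gtrsim\eta^4\nu t.
\]
Second, the $w$-component of $S_\ell$ has norm $|\sin\lambda_\ell t|\,\|U_\ell^*(0)\|$, and we claim that
\[
|\sin\lambda_2t|+|\sin\lambda_3t|\gtrsim\min(t,1/t).
\]
Here $\lambda_2^2=\frac45$ and $\lambda_3^2=\frac{12}7$, so the claim is clear for $t\leq2$. For $t\geq2$ write $\lambda_2t=\pi(i+\alpha)$ and $\lambda_3t=\pi(j+\beta)$, with integers $i,j\geq1$ and $|\alpha|,|\beta|\leq\frac12$. Then $15(i+\alpha)^2=7(j+\beta)^2$. As $\sqrt{15/7}$ is irrational, $1\leq|15i^2-7j^2|\lesssim t(|\alpha|+|\beta|)$, which proves the claim. Hence
\begin{equation}\label{eq: early lower}
\|Y\|\gtrsim\eta^4\big(\nu t+\min(t,1/t)\big).
\end{equation}

For $t\geq1$ we have $\nu t+1/t\geq\nu^{1/2}$, and also $\nu t+1/t\geq\eta_1^2t^2+1/t\geq\eta_1^{2/3}$. So for every $t$, \eqref{eq: early upper} and \eqref{eq: early lower} give $\|U(t)-Y\|\leq C(\nu^{1/2}+\eta^{1/3})\|Y\|$. This is at most $\frac12\|Y\|$ when $r_+$ is large.
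\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

\begin{proof}[Proof of (1)]
Propositions~\ref{prop: existence} and~\ref{prop: Euler} give a classical solution on $[0,t_0]$ with $\bfx_1=x$, $r'\leq0$ and $r'(t_0)=0$. By Lemma~\ref{lem: orbit}, at any zero of $r'$ we have $\frac34r_+<r<\frac32r_+$ and $r''>0$. Since $r'\leq0$, there is no such zero before $t_0$.
\end{proof}

\begin{proof}[Proof of (2)]
As $\av{\nabla\Phi}=\bar y'=0$, the definition \eqref{eq: energies} becomes
\[
\Etid=\tfrac12\av{|\nabla\Phi|^2}+\big(\tfrac12\av{\psi_\Omega}+\tfrac35\big).
\]
By Green's identity, \eqref{eq: u} and \eqref{eq: linear Q},
\[
\frac12\av{|\nabla\Phi|^2}=\frac3{8\pi}\int_\Sph\Phi|_\Sigma\,Q\,d\omega=\frac3{8\pi}\sum_{\ell\geq1}\frac\ell{(\ell+1)^2}\|w_\ell\|_{L^2}^2+O(\|U\|^3).
\]
For the potential energy, let $\Omega^s$, with boundary $\Sigma^s$, be the domain defined by $sq$ for $0\leq s\leq1$. On the unit ball $\Omega^0$ the potential is $\frac12(|y|^2-3)$, and half of its average is $-\frac35$. As $s$ varies, the normal velocity of $\Sigma^s$ times its area element is $q\,d\omega$. Differentiating the symmetric double integral $\frac12\av{\psi_{\Omega^s}}$ in $s$, and using \eqref{eq: self} and $\int q=0$, we get
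\[
\frac12\av{\psi_\Omega}+\frac35=\frac3{4\pi}\int_0^1\!\int_\Sph\psi_{\Omega^s}|_{\Sigma^s}\,q\,d\omega\,ds=\frac3{8\pi}\sum_{\ell\geq2}\gamma_\ell\|q_\ell\|_{L^2}^2+O(\|U\|^3).
\]
Moreover $q_1=O(\|U\|^2)$, by \eqref{eq: ybar} and $\bar y=0$. Therefore
\begin{equation}\label{eq: quadratic}
\Etid=\frac3{8\pi}\|\Lambda^{-3}U\|^2+O(\|U\|^3).
\end{equation}
Since $\int_\Sph P_2(\omega\cdot x/r)^2d\omega=\frac{4\pi}5$, formula \eqref{eq: tide} gives
\[
\frac3{8\pi}\|\Lambda^{-3}U_2^*\|^2=\frac3{8\pi}\cdot\frac25\cdot\frac{25}{256}\,\eta^6\cdot\frac{4\pi}5=\frac3{256}\,\eta^6.
\]
Now \eqref{eq: sharp} follows from \eqref{eq: quadratic} and \eqref{eq: main bounds}. If $r\leq2r_0$, then $r/R_1\leq3r_+/b=6/p$. The relative error in \eqref{eq: sharp} is then $O(\eta_+^{1/2}+p^{-3})$, which is at most $\frac12$.
\end{proof}

\begin{proof}[Proof of (3)]
Write the position of a boundary particle as $\xi=x+\rho(t,\theta)\theta$, with $\theta=\theta(t,\omega)\in\Sph$. Since $\partial_t(\xi-x)=u(t,\theta)$, the map $\theta$ is the flow of the tangent field $\rho^{-1}(u-(\omega\cdot u)\omega)$, and
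\[
h=(\rho-1)\circ\theta,\qquad\partial_th=(\omega\cdot u)\circ\theta.
\]
The $C^1$ norm of this field is $O(\|U\|)=O(\eta^3)$, and $\int_0^{t_0}\eta^3dt\lesssim1$ by Lemma~\ref{lem: orbit}. By Gronwall's inequality $\theta(t,\cdot)$ and its inverse are uniformly Lipschitz. Hence, by \eqref{eq: linear Q},
\[
\|h\|_{H^1}^2+\|\partial_th\|_{L^2}^2\approx\|\rho-1\|_{H^1}^2+\|\omega\cdot u\|_{L^2}^2=\|q\|_{H^1}^2+\Big\|\frac\Lambda{1+\Lambda}w\Big\|_{L^2}^2+O(\|U\|^3).
\]
The quadratic form on the right and the one in \eqref{eq: quadratic} both lie between $c\|U_2+U_3\|^2$ and $C\|U\|^2$. By Lemma~\ref{lem: low} and the smallness of $\|U\|$, both sides of \eqref{eq: height} are comparable to $\|U\|^2$.
\end{proof}

\begin{proof}[Proof of (4)]
Let $\calB=\calB_1\cup\calB_2$ and $\bfpsi=\bfpsi_1+\bfpsi_2$. By \eqref{eq: Euler} and the symmetry of the Newtonian kernel,
\[
\frac d{dt}\frac12\int_\calB|\bfv|^2=-\int_\calB\bfv\cdot\nabla\bfpsi=-\frac d{dt}\frac12\int_\calB\bfpsi.
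\]
The two bodies contribute equally to these integrals, so $\Etot$ is constant. Evaluating at $t=0$ and using \eqref{eq: initial}, we find
\[
\Etot=\frac{v_0^2}2-\frac1{4R_1}\leq\frac{\eta_+}{p^2}.
\]
If $r\leq2r_0$, then $\eta\geq\eta_+/3$. So with $c_3=3^{-6}c_1$, part (2) gives $\Etid\geq c_3\eta_+^6\geq c_3\eta_+^5p^2\,\Etot$.
\end{proof}

\appendix

\section{Harmonic Extension and the Newtonian Potential}\label{app}

The first half of Lemma~\ref{lem: analytic} is a form of the well-known analyticity of the Dirichlet--Neumann operator. See \cite{BJL} for sharp results on nearly spherical domains and for the history. We need only one level of regularity, where the standard argument is short.

\begin{proof}[Proof of Lemma~\ref{lem: analytic}]
Let $B$ be the unit ball. Recall that $H^2(B)$ is an algebra, that $H^3(B)\subset C^1(\bar B)$, and that $g\mapsto(\Delta g,g|_\Sph)$ is an isomorphism from $H^3(B)$ onto $H^1(B)\times H^{5/2}$.

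Let $\Theta\in H^3(B;\bbR^3)$ be the harmonic extension to $B$ of $\omega\mapsto\rho(\omega)\omega$. It is linear in $\rho$ and $C^1$-close to the identity, so it is a diffeomorphism from $\bar B$ onto $\bar\Omega$. The matrix
\[
\mathcal A:=\det(d\Theta)\,(d\Theta)^{-1}(d\Theta)^{-T}\in H^2(B)
\]
is analytic in $\rho$, and equals the identity at $\rho=1$. Hence $g\mapsto(\nabla\cdot(\mathcal A\nabla g),g|_\Sph)$ is an isomorphism between the same spaces, with inverse analytic in $\rho$. If $g$ is the preimage of $(0,f)$, then $g\circ\Theta^{-1}\in C^1(\bar\Omega)$ is the harmonic extension of $f$. Thus
\[
V_\rho f=\big((d\Theta)^{-T}\nabla g\big)\big|_\Sph\in H^{3/2},
\]
and $V_\rho$ is analytic in $\rho$.

For the second half, take $f\in H^{5/2}$ and define a function $\phi$ on $\bbR^3$ as follows. In $\Omega$ it is $\frac12|y|^2$ plus the harmonic extension of $f-\frac12\rho^2$. Outside $\Omega$ it is the Kelvin transform $|y|^{-1}\Psi(y/|y|^2)$, where $\Psi$ is the harmonic extension of $\rho f$ to $\Omega_{1/\rho}$. Both pieces equal $f$ on $\Sigma$. The limits of $y\cdot\nabla\phi$ on $\Sigma$ from inside and from outside are
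\[
\rho^2+D_\rho\big(f-\tfrac12\rho^2\big)\qquad\text{and}\qquad-\rho^{-1}(1+D_{1/\rho})(\rho f).
\]
If they agree, then $\phi$ is $C^1$, solves $\Delta\phi=3\chi_\Omega$ and decays at infinity. In that case $\phi=\psi_\Omega$ and $f=\psi_\Omega|_\Sigma$. Writing $f=-1+\zeta$, the two limits agree exactly when
\[
D_\rho\zeta+\rho^{-1}(1+D_{1/\rho})(\rho\zeta)=1-\rho^2+\tfrac12D_\rho(\rho^2-1)+\rho^{-1}D_{1/\rho}(\rho-1).
\]
The operator on the left is analytic in $\rho$. At $\rho=1$ it is the isomorphism $2\Lambda+1:H^{5/2}\to H^{3/2}$. The right side is analytic, and equals $2(\Lambda-1)(\rho-1)$ up to quadratic terms. Solving for $\zeta$ proves both the analyticity of $\psi_\Omega|_\Sigma$ and \eqref{eq: self}.
\end{proof}

\end{document}
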